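# A computer-free proof of the 0.7818-approximation for MaxAgree

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Soriano and Miyauchi showed that Frieze–Jerrum rounding with four or five spokes gives a 0.7818-approximation for MaxAgree correlation clustering. Their proof rests on thousands of machine-certified integrals. We give a short proof, for the same algorithm and the same constant, that can be checked by hand. As a function of the angle between two vectors, the collision probability is convex, and its second derivative is an average over a Gaussian triangle. This reduces the theorem to a Taylor estimate and a check at one point.

## 1. Introduction

In MaxAgree we are given a graph with positive edges $E_+$, negative edges $E_-$ and weights $w_{ij}>0$. We seek a clustering that maximizes the weight of positive edges inside clusters plus the weight of negative edges between clusters. The standard semidefinite relaxation is

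$$\mathrm{SDP}=\max\ \sum_{ij\in E_+}w_{ij}\,v_i\cdot v_j+\sum_{ij\in E_-}w_{ij}\,(1-v_i\cdot v_j),$$

over unit vectors with $v_i\cdot v_j\ge0$ for all $i,j$. The *$k$-spokes rounding* of Frieze and Jerrum [4] draws independent standard Gaussian vectors $g_1,\dots,g_k$ and puts $i$ in cluster $\arg\max_\ell v_i\cdot g_\ell$.

**Theorem 1** (García-Soriano and Miyauchi [5]). *Apply the 4-spokes and 5-spokes roundings to an optimal solution of the relaxation and return the better clustering. Its expected value is at least $0.7818\cdot\mathrm{SDP}$, and hence at least $0.7818$ times the optimum.*

**Previous work.** The earlier ratios were $0.7664$, by Charikar, Guruswami and Wirth [1], and $0.7666$, by Swamy [10]. To my knowledge, the proof in [5] is the only previous proof of Theorem 1. It expands the collision probabilities in Hermite series up to degree 24. For four and five spokes, its coefficient formula calls for about 12,000 signed integrals. Each is enclosed by ball arithmetic and a tail bound. The resulting polynomial inequality is then verified by machine with Bernstein certificates.

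**What is new.** The algorithm and the mixing weights below are those of [5]. The proof is new, and it uses no Hermite expansion, numerical integration or machine certificate. It has three steps.

1. Differentiating twice in the angle shows that every $k$-spokes collision probability is convex. This settles the negative edges (Section 2).
2. On the relevant range, the second derivative is nearly a constant multiple of the one for three spokes, which is elementary (Sections 3 and 4).
3. By convexity, the positive edges then need a check only at inner product $3/4$ (Section 5).

Step 1 also gives a three-line proof of the Max $K$-Cut conjecture of de Klerk, Pasechnik and Warners [2], first proved in [5]. The other results of [5] are not treated here.

**Notation and classical facts.** Let $p_k(\theta)$ be the probability that $k$-spokes puts two unit vectors at angle $\theta$ in the same cluster. Thus $p_k(0)=1$ and $p_k(\pi/2)=1/k$. Write $\varphi,\Phi$ for the standard normal density and distribution function, $\varphi_2$ for the planar standard normal density, and $x_\pm=\max(\pm x,0)$.

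We quote the formula for three spokes [2, 6]:

$$p_3(\theta)=\frac13+\frac{3}{4\pi^2}\big((\pi-\theta)^2-\beta^2\big),\qquad \beta:=\arccos\frac{\cos\theta}{2}. \tag{1}$$

We also use three standard facts about standard normal variables with pairwise correlation $\rho$.

- Two of them are both positive with probability $\frac14+\frac{\arcsin\rho}{2\pi}$ (Sheppard's formula).
- Three of them are all positive with probability $\frac18+\frac{3\arcsin\rho}{4\pi}$.
- The absolute product of two of them has mean $\frac2\pi\big(\sqrt{1-\rho^2}+\rho\arcsin\rho\big)$ [7]. This is at least $\frac2\pi(1+\rho^2/2)$, since the bracket has derivative $\arcsin\rho$.

The sign $\approx$ means rounding to the last digit shown. Apart from $\pi$ and square roots, we need only six numerical values:

$$\theta_0:=\arccos\tfrac34\approx0.72273425,\qquad \beta(\theta_0)=\arccos\tfrac38\approx1.18639955,$$

$$\arcsin\tfrac13\approx0.33983691,\quad \arcsin\tfrac14\approx0.25268026,\quad \varphi(\tfrac34)\approx0.30114,\quad \Phi(-\tfrac34)\approx0.22663.$$

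**Reduction.** Put $\gamma=0.7818$ and $p=0.364\,p_4+0.636\,p_5$. The better of two clusterings is at least as good as a random choice between them. Comparing edge by edge, Theorem 1 follows from

$$1-p(\theta)\ge\gamma(1-\cos\theta)\qquad(0\le\theta\le\pi/2), \tag{N}$$

$$p(\theta)\ge\gamma\cos\theta\qquad(0\le\theta\le\pi/2). \tag{P}$$

## 2. Convexity and the negative edges

We work in the plane, as in the study of random convex hulls [3, 9], and differentiate in the spirit of Plackett [8].

Let $k\ge3$. Project the spokes onto a plane containing the two vectors. This gives independent standard Gaussian points $Z_1,\dots,Z_k\in\mathbb R^2$. Both vectors choose spoke 1 exactly when every $Z_j-Z_1$ has nonpositive inner product with both, that is, lies in a certain sector of opening $\pi-\theta$. By rotation invariance, any sector of this opening may be used.

For $z\in\mathbb R^2$ and angles $\sigma<\sigma'$, put

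$$n_z(\sigma)=\int_0^\infty r\,\varphi_2\big(z+r(\cos\sigma,\sin\sigma)\big)\,dr,\qquad N_z=\int_\sigma^{\sigma'}n_z .$$

Then $N_z$ is the Gaussian measure of a sector with apex $z$, so

$$p_k(\pi+\sigma-\sigma')=k\,\mathbb E\,N_{Z_1}^{\,k-1}.$$

The function $n_z$ is continuous and at most $1+|z|$, so we may differentiate under the expectation. Differentiating in $\sigma'$ and then in $\sigma$ gives, for $\theta=\pi+\sigma-\sigma'$,

$$-p_k'(\theta)=k(k-1)\,\mathbb E\big[n_{Z_1}(\sigma')\,N_{Z_1}^{\,k-2}\big], \tag{2}$$

$$p_k''(\theta)=k(k-1)(k-2)\,\mathbb E\big[n_{Z_1}(\sigma)\,n_{Z_1}(\sigma')\,N_{Z_1}^{\,k-3}\big]\ \ge\ 0. \tag{3}$$

Thus $p_k$ is convex on $[0,\pi]$.

**Proof of (N).** The function $1-p$ is concave and $\gamma(1-\cos\theta)$ is convex on $[0,\pi/2]$. They agree at both endpoints, because $1-0.364/4-0.636/5=\gamma$. ∎

**Corollary 2** (conjectured in [2], proved in [5]). *For $K\ge3$, the ratio $(1-p_K(\theta))/(1-\cos\theta)$ is nonincreasing on $(0,2\pi/3]$. Hence the worst angle in the Frieze–Jerrum analysis of Max $K$-Cut is the largest allowed one, $\arccos\frac{-1}{K-1}$.*

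*Proof.* The ratio is the product of $(1-p_K(\theta))/\theta$ and $\theta/(1-\cos\theta)$. The first factor is nonincreasing by concavity. The second is decreasing because $\tan(\theta/2)<\theta$ on this interval. ∎

We will also need the slope at zero. In (2), take the sector to be the lower half-plane, with $\sigma'=0$. For $z=(x,y)$ we have $N_z=\Phi(y)$ and $n_z(0)=\varphi(y)\,\mathbb E(G-x)_+$, where $G$ is standard normal. The last factor averages to $1/\sqrt\pi$ over $x$. Therefore

$$-p_k'(0)=\frac{k(k-1)}{\sqrt\pi}\int\varphi^2\,\Phi^{k-2}=\frac{k(k-1)}{2\pi}\,\mathbb E\,\Phi(G/\sqrt2)^{k-2}.$$

The last expectation is the probability that $k-2$ normals with pairwise correlation $1/3$ are all positive. Taking $k=4,5$ gives

$$L:=-p'(0)=\frac1{2\pi}\Big(2.682+\frac{11.724}{\pi}\arcsin\frac13\Big)\approx0.6286979. \tag{4}$$

## 3. A Gaussian triangle

In Sections 3 and 4 we assume $0\le\theta\le\theta_0$ and put $t=\tan(\theta/2)$, so that $t^2\le1/7$. Let $(a,b)$ be a random pair with density proportional to

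$$(a^2-b^2)\,e^{-(3+t^2)a^2-(1+3t^2)b^2}\qquad\text{on } a>|b|. \tag{5}$$

Let $(X,X')$ be an independent pair of standard normals with correlation $1/4$, and let $F$ be its joint distribution function. Define

$$W=X+b,\qquad W'=X'+b,\qquad H=a-|W|,\qquad H'=a-|W'|.$$

**Lemma 3.** *We have $p''=m\,p_3''$, where $m=m(\theta)=\mathbb E\big[1.456\,\Phi(tH)+6.36\,F(tH,tH')\big]$.*

*Proof.* In (3), use the sector $S=\{(x,y):y\le-t|x|\}$ and call the apex $z_1$. The two factors $n_{z_1}$ are integrals over points on the two boundary rays. Write these points as

$$z_2=z_1+\sqrt3\,(a+b)(1,-t),\qquad z_3=z_1+\sqrt3\,(a-b)(-1,-t),\qquad a>|b|.$$

Give $(z_1,a,b)$ the probability density proportional to $(a^2-b^2)\varphi_2(z_1)\varphi_2(z_2)\varphi_2(z_3)$. Dividing (3) by its case $k=3$ gives

$$p_k''/p_3''=\binom k3\Pr[Z_4,\dots,Z_k\in z_1+S].$$

The centroid of the triangle is $\bar z=z_1+\frac2{\sqrt3}(b,-ta)$, and

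$$\tfrac12\sum_i|z_i|^2=\tfrac32|\bar z|^2+\tfrac16\sum_{i<j}|z_i-z_j|^2=\tfrac32|\bar z|^2+(3+t^2)a^2+(1+3t^2)b^2 .$$

So $(a,b)$ has the law (5), and $\bar z\sim N(0,I/3)$ is independent of it.

Write $Z_4-\bar z=\frac2{\sqrt3}(X,Y)$ and $Z_5-\bar z=\frac2{\sqrt3}(X',Y')$. Then $(X,X')$ and $(Y,Y')$ are independent standard normal pairs, each with correlation $1/4$. Since $Z_4-z_1=\frac2{\sqrt3}(X+b,\,Y-ta)$, the event $Z_4\in z_1+S$ is $Y\le tH$. Likewise, $Z_5\in z_1+S$ is $Y'\le tH'$. Finally, $0.364\binom43=1.456$ and $0.636\binom53=6.36$. ∎

Let $R$ denote the length of a standard Gaussian vector in $\mathbb R^4$. Then $\mathbb ER=\frac34\sqrt{2\pi}$ and $\mathbb ER^{n+2}=(n+4)\,\mathbb ER^n$. Put $v=\mathbb Eb^2$.

**Lemma 4.**

- (a) *The law of $b$ is a mixture of centered normal laws. If (5) is reweighted by $a$, then $b$ is centered normal with variance at most $1/8$.*
- (b) *We have $a=Rw$, where $w\in[0,1/\sqrt6]$ is independent of $R$.*
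- (c) *$0.7471-0.17t^2\le\mathbb Ea\le\frac34$ and $\frac7{80}\le v\le0.10411-0.091t^2$.*
- (d) *$0.06\le p_3''(\theta)\le0.0601+0.0178\,\theta^2$.*

*Proof.* (a) In the variables $s=a^2-b^2>0$ and $b\in\mathbb R$, the density is proportional to

$$a^{-1}\cdot se^{-(3+t^2)s}\cdot e^{-4(1+t^2)b^2}.$$

This gives the second claim. The first follows on substituting $a^{-1}=\pi^{-1/2}\int_{\mathbb R}e^{-y^2(s+b^2)}dy$.

(b) Put $\omega=\sin^2\frac\beta2=\frac{2-\cos\theta}4=\frac{1+3t^2}{4(1+t^2)}$, which lies in $[\frac14,\frac5{16}]$. Use the coordinates

$$a=\frac{R\cos\psi}{\sqrt{2(3+t^2)}},\qquad b=\frac{R\sin\psi}{\sqrt{2(1+3t^2)}}.$$

The density becomes proportional to the product $R^3e^{-R^2/2}\,(\omega-\sin^2\psi)$ on $|\psi|<\beta/2$. This proves (b).

(c) The variable $u=\sin\psi/\sqrt\omega$ has density $\dfrac{3(1-u^2)}{4C\sqrt{1-\omega u^2}}$ on $[-1,1]$, where

$$C=\frac34\int_{-1}^1\frac{1-u^2}{\sqrt{1-\omega u^2}}\,du=\frac{3(\sin\beta-\beta\cos\beta)}{(4\omega)^{3/2}}.$$

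In particular $\mathbb E\cos\psi=1/C$. Hence

$$\mathbb Ea=\frac{\sqrt{3\pi}}{4C\sqrt{1+t^2/3}},\qquad v=\frac{\mathbb Eu^2}{2(1+t^2)}.$$

The integral shows that $C$ is increasing and convex in $\omega$. Its values at $\omega=\frac14$ and $\frac5{16}$ are $\approx1.0272799$ and $\approx1.0349417$. Bounding $C$ by its chord and using $1-\cos\theta\le2t^2$ gives

$$1.027\le C\le1.02728+0.0307(1-\cos\theta)\le1.02728\,(1+0.06t^2).$$

So $0.7471\,(1-0.06t^2-t^2/6)\le\mathbb Ea\le\frac34$, which gives the first claim.

Raising $\omega$ multiplies the density of $u$ by an increasing function of $|u|$, so it raises $\mathbb Eu^2$. At $\omega=0$ this moment is $1/5$. Integrating in $\psi$ gives

$$\mathbb Eu^2=\frac1{2\omega}\Big(1-\frac{\beta-\sin\beta\cos\beta}{2(\sin\beta-\beta\cos\beta)}\Big),$$

which is $\approx0.208219$ at $\omega=\frac5{16}$. Thus $\frac15\le\mathbb Eu^2\le0.20822$. The second claim follows because $\frac78\le\frac1{1+t^2}\le1-\frac78t^2$.

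(d) We have $(\beta')^2=1-\frac3{4\sin^2\beta}$ and $\beta''=\frac{3\cos\beta}{4\sin^3\beta}$. So (1) gives

$$p_3''=\frac{9(\sin\beta-\beta\cos\beta)}{8\pi^2\sin^3\beta}=\frac{3C}{8\pi^2(1-\omega)^{3/2}}.$$

This too is increasing and convex in $\omega$, with endpoint values $\approx0.060094$ and $\approx0.068982$. Its chord is at most $0.0601+0.0356(1-\cos\theta)$, and $1-\cos\theta\le\theta^2/2$. ∎

## 4. The factor $m$ is nearly constant

By Sheppard's formula,

$$m_0:=m(0)=2.318+\frac{3.18}{\pi}\arcsin\frac14\approx2.573769 .$$

**Lemma 5.** *We have $m\ge m_0-\varepsilon(t)$, where $\varepsilon(t)=0.2847t+0.022t^2+0.325t^3+0.23t^4$.*

*Proof.* The density of $F$ is at most $\kappa=2/(\pi\sqrt{15})$. The quantity $F(x,x)+F(y,y)-2F(x,y)$ is the probability of a square of side $|x-y|$, so it is at most $\kappa(x-y)^2$. Put

$$A=\frac{7.816}{\sqrt{2\pi}}\approx3.11813,\qquad B=6.36\,\kappa\approx1.04542,\qquad \Psi(h)=1.456\,\Phi(h)+6.36\,F(h,h).$$

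Since $H$ and $H'$ have the same law,

$$m\ge\mathbb E\Psi(tH)-\tfrac12Bt^2\,\mathbb E(H-H')^2 .$$

From $\frac d{dh}F(h,h)=2\varphi(h)\Phi(\sqrt{3/5}\,h)$ we get

$$\Psi'(h)=Ae^{-h^2/2}+\tfrac32B\int_0^he^{-h^2/2-0.3x^2}\,dx .$$

The two terms integrate to the odd and even parts of $\Psi-m_0$. Use $1-y\le e^{-y}\le1-y+y^2/2$ for $y\ge0$. The odd part is then at least $A(h-h^3/6-h_-^5/40)$, and the even part is at least $\frac34B(h^2-0.3h^4)$. So for all real $h$,

$$\Psi(h)\ge m_0+Ah+\tfrac34Bh^2+r(h),\qquad r(h):=0.519h_-^3-0.52h_+^3-0.24h^4-0.08h_-^5 .$$

Therefore

$$m\ge m_0+At\,\mathbb EH+Bt^2M+\mathbb E\,r(tH),\qquad M:=\tfrac34\mathbb EH^2-\tfrac12\mathbb E(H-H')^2 . \tag{6}$$

We bound the three terms in turn. By Lemma 4(a), there is a random variable $V\ge0$ with mean $v$ such that, given $V$, the pair $(W,W')$ is centered normal with variances $1+V$ and covariance $\frac14+V$.

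*The linear term.* Jensen's inequality and Lemma 4(c) give $\mathbb E|W|\le\sqrt{2(1+v)/\pi}\le0.8384-0.034t^2$. Hence

$$\mathbb EH\ge-0.0913-0.136t^2. \tag{7}$$

*The quadratic term.* Expanding the squares,

$$M=\tfrac34\,\mathbb E\big[a^2-2a|W|\big]-\tfrac14(1+v)+\mathbb E|WW'|.$$

The second part of Lemma 4(a) gives $\mathbb E[a|W|]\le\sqrt{\frac2\pi\cdot\frac98}\;\mathbb Ea$. With Lemma 4(b), completing the square gives

$$\mathbb E\big[a^2-2a|W|\big]\ge\mathbb E\Big[4w^2-\frac{9\sqrt2}4w\Big]\ge-\frac{81}{128}.$$

Next apply the absolute-product bound conditionally on $V$. The result is convex in $V$, so Jensen's inequality gives

$$\mathbb E|WW'|\ge\frac2\pi(1+v)+\frac{(\frac14+v)^2}{\pi(1+v)}.$$

The resulting bound on $M$ increases with $v$. Evaluating it at $v=7/80$,

$$M\ge-\frac{243}{512}+\Big(\frac2\pi-\frac14\Big)(1+v)+\frac{(\frac14+v)^2}{\pi(1+v)}\ge-0.021. \tag{8}$$

*The remainder.* Given $(a,b)$, the density of $|W|$ is at most $\sqrt{2/\pi}$. So $\mathbb EH_+^n\le\sqrt{2/\pi}\;\mathbb Ea^{n+1}/(n+1)$. Since $a\le R/\sqrt6$,

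$$\mathbb EH_+^3\le0.133,\qquad \mathbb EH_+^4\le0.12 .$$

By symmetry, $\mathbb EH_-^n=2\,\mathbb E(X-d)_+^n$, where $d=a-b$ is positive, independent of $X$, and has mean at most $3/4$. Jensen's inequality gives

$$\mathbb EH_-^3\ge2\,\mathbb E(X-\tfrac34)_+^3=\tfrac{41}8\,\varphi(\tfrac34)-\tfrac{171}{32}\,\Phi(-\tfrac34)>0.33 .$$

Gaussian integration by parts gives $\mathbb E(X-d)_+^5\le\mathbb E[X(X-d)_+^4]=4\,\mathbb E(X-d)_+^3$. Thus $\mathbb EH_-^5\le4\,\mathbb EH_-^3$, and then $\mathbb EH_-^4\le2\,\mathbb EH_-^3$ by Cauchy–Schwarz. Since $t<0.378$,

$$\mathbb E\,r(tH)\ge t^3\big[0.33\,(0.519-0.48t-0.32t^2)-0.52\cdot0.133-0.24\cdot0.12\,t\big]\ge0.1t^3-0.23t^4. \tag{9}$$

Substituting (7), (8) and (9) into (6) proves the lemma. ∎

## 5. The positive edges

By Lemmas 3, 4(d) and 5, on $[0,\theta_0]$ we have

$$p''\ge m_0\,p_3''-f,\qquad f(\theta):=(0.0601+0.0178\,\theta^2)\;\varepsilon\big(\tan\tfrac\theta2\big).$$

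To integrate this, we bound $f$ by the polynomial

$$q(\theta)=10^{-3}\big(8.56\,\theta+0.34\,\theta^2+5.7\,\theta^3+1.1\,\theta^4+2.1\,\theta^5\big).$$

The series $\tan\frac\theta2=\frac\theta2+\frac{\theta^3}{24}+\cdots$ has nonnegative coefficients, and so does that of $f$. The coefficients of $10^3f$ in degrees 1 to 4 are $\approx8.555,\ 0.331,\ 5.688,\ 1.017$, each smaller than that of $10^3q$. Hence $(q-f)/\theta^5$ is decreasing. Since $q(\theta_0)\approx0.0092303$ exceeds $f(\theta_0)\approx0.0092293$, we have $f\le q$ on $[0,\theta_0]$.

Let $D$ and $Q$ be the second antiderivatives of $p_3''$ and $q$ with zero value and slope at $0$. By (1),

$$D=\frac1{12}+\frac3{4\pi^2}(\theta^2-\beta^2),\qquad D'=\frac3{4\pi^2}\Big(2\theta-\frac{\beta\sin\theta}{\sin\beta}\Big).$$

We compare $\Delta(\theta)=p(\theta)-\gamma\cos\theta$ with the elementary function

$$g(\theta)=1-L\theta+m_0D(\theta)-Q(\theta)-\gamma\cos\theta .$$

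By (4), the two functions have the same value and slope at $0$. Also $\Delta''\ge g''$ on $[0,\theta_0]$. So $\Delta\ge g$ and $\Delta'\ge g'$ there. On the same interval,

$$g''=m_0p_3''-q+\gamma\cos\theta\ge2.57\cdot0.06-0.01+0.586>0.73 .$$

Now evaluate at $\theta_0$, where $D\approx0.01606627$ and $D'\approx0.0455159$. The terms are as follows, with each inexact entry rounded to its last digit.

| | $1-L\theta$ | $m_0D$ | $Q$ | $\gamma\cos\theta$ |
|---|---|---|---|---|
| value at $\theta_0$ | $0.5456185$ | $0.0413509$ | $0.0006129$ | $0.5863500$ |
| derivative at $\theta_0$ | $-0.628698$ | $0.117147$ | $0.002760$ | $-0.517112$ |

Allowing for rounding,

$$g(\theta_0)>6\cdot10^{-6},\qquad 0<g'(\theta_0)<0.0029 .$$

For $0\le\theta\le\theta_0$, Taylor's theorem at $\theta_0$ gives

$$\Delta(\theta)\ge g(\theta)\ge g(\theta_0)-\frac{g'(\theta_0)^2}{2\cdot0.73}>2\cdot10^{-7}.$$

On $[\theta_0,\pi/2]$, the function $\Delta$ is convex by (3), and $\Delta'(\theta_0)\ge g'(\theta_0)>0$. So $\Delta$ increases there. Hence $\Delta>2\cdot10^{-7}$ on all of $[0,\pi/2]$. This proves (P), and with it Theorem 1. ∎

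**Remark (finite precision).** Move weight $10^{-7}$ in the mixture from four spokes to five. This changes $p$ by at most $10^{-7}$ and raises $1-p(\pi/2)$ by $5\cdot10^{-9}$. So (N) and (P) then hold with $\gamma+5\cdot10^{-9}$ in place of $\gamma$. The surplus absorbs the error from solving the relaxation approximately, and the ratio $0.7818$ itself is attained in polynomial time.
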